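\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\FS}{FS}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\hH}{\widehat H}
\newcommand{\hB}{\widehat B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
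\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Balanced approximation of Kähler-Ricci solitons
via the Poincaré inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ioos: a Kähler-Ricci soliton on a Fano
manifold is the smooth limit of relative anticanonically balanced metrics, and
these are unique up to automorphisms. The central estimate, originally drawn
from the spectral asymptotics of an equivariant Berezin transform, is deduced
here from the Cauchy-Schwarz inequality and a weighted Poincaré inequality. The
only semiclassical input is the expansion of the Bergman kernel on the diagonal.
\end{abstract}

\section{Introduction}

Our aim is to give a short and self-contained proof of the main theorem of
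\cite{Ioo21}, on the approximation of Kähler-Ricci solitons by balanced metrics.

Let $X$ be a Fano manifold of dimension $n$ with complex structure $J$, and let
$\Met^+(L)$ be the set of positively curved Hermitian metrics on
$L:=\det(T^{(1,0)}X)$. In holomorphic coordinates, we describe $h\in\Met^+(L)$
by the weight $\varphi$ such that
$|\partial_1\wedge\dots\wedge\partial_n|_h^2=e^{-\varphi}$. Its Kähler form and
its \emph{anticanonical volume form} are
\begin{equation}\label{omnu}
\om_h:=\frac{\sqrt{-1}}{2\pi}\,\partial\dbar\varphi\,,\qquad
d\nu_h:=\sqrt{-1}^{\,n^2}e^{-\varphi}\,dz\wedge d\bar z\,,
\end{equation}
where $dz=dz^1\wedge\dots\wedge dz^n$. We view $\xi\in\Lie\Aut(X)$ as a real
vector field, with time-one flow $\phi_\xi$ and Lie derivative $L_\xi$. The form
$\om_h$ is a \emph{Kähler-Ricci soliton} with respect to $\xi$ if
\begin{equation}\label{KR}
L_{J\xi}\,\om_h=0\qquad\text{and}\qquad\Ric(\om_h)-\om_h=L_{\xi^{1,0}}\,\om_h\,.
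\end{equation}

Suppose that $L^p$ is very ample. A metric $h^p$ on $L^p$, with curvature form
$\om_{h^p}=p\,\om_h$, gives an inner product
$L^2(h^p):=\int_X\langle\cdot,\cdot\rangle_{h^p}\,d\nu_h$ on $H^0(X,L^p)$. In
the other direction, an inner product $H$ gives the \emph{Fubini-Study metric}
$\FS(H)$ on $L^p$, determined by $\sum_j|s_j|^2_{\FS(H)}=1$ for an
$H$-orthonormal basis $\{s_j\}$. One calls $h^p$ \emph{anticanonically balanced
relative to} $\xi$ if
\begin{equation}\label{bal}
L_{J\xi}\,\om_{h^p}=0\qquad\text{and}\qquad
\om_{h^p}=\phi_{\xi/2p}^*\,\om_{\FS(L^2(h^p))}\,.
\end{equation}
Let $\Aut_0(X)$ be the identity component of $\Aut(X)$. The following result
contains \cite[Th.\,1.1]{Ioo21}.

\begin{theorem}\label{mainth}
Let $\om_{h_\infty}$ be a Kähler-Ricci soliton with respect to
$\xi_\infty\in\Lie\Aut(X)$. For all large $p$, there is a metric
$h^p\in\Met^+(L^p)$, anticanonically balanced relative to some
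$\xi_p\in\Lie\Aut(X)$, such that for every $m\in\N$,
\begin{equation}\label{mainfla}
|\xi_p-\xi_\infty|\leq\frac Cp\qquad\text{and}\qquad
\Big|\frac1p\,\om_{h^p}-\om_{h_\infty}\Big|_{C^m}\leq\frac{C_m}{p}\,,
\end{equation}
with $C$ and $C_m$ independent of $p$. If $\tilde h^p$ is anticanonically
balanced relative to $\tilde\xi_p\in\Lie\Aut(X)$, then some $\phi\in\Aut_0(X)$
satisfies $\phi^*\tilde\xi_p=\xi_p$ and $\phi^*\om_{\tilde h^p}=\om_{h^p}$.
\end{theorem}

\begin{rmk}
In \eqref{KR} the soliton field is normalized as in \cite{TZ02} and in the
proofs of \cite[\S\,2.2]{Ioo21}. The introduction of \cite{Ioo21} displays
$L_\xi\om_h$ on the right hand side. Since $L_\xi\om_h=2L_{\xi^{1,0}}\om_h$,
taking this literally would only replace $\xi_\infty$ by $2\xi_\infty$ in
\eqref{mainfla}.
\end{rmk}

Anticanonically balanced metrics go back to Donaldson \cite{Don09}, and their
relative version to Berman and Witt Nyström \cite{BW14}. Convergence in the
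sense of currents was obtained under coercivity assumptions in \cite{BW14} and
by Takahashi in \cite{Tak15}. When $\Aut(X)$ is discrete, smooth convergence was
proved by Takahashi \cite{Tak21}, who adapted an estimate of Phong and Sturm
\cite{PS04}, and again by Ioos \cite{Ioo20}. To our knowledge, the only earlier
proof of the general case is that of \cite{Ioo21}.

These three proofs of smooth convergence follow the scheme of Donaldson
\cite{Don01}, and so does ours: one solves the equation to all orders in $1/p$,
then corrects the result using a lower bound on the Hessian of a finite
dimensional energy. This bound is the hard step. In \cite{Ioo21}, it comes from
the off-diagonal expansion of the Bergman kernel, a comparison of an equivariant
Berezin transform with a heat operator, the resulting eigenvalue asymptotics and
an argument with quasi-modes.

We replace all of this by an inequality at fixed $p$, Theorem~\ref{key}. For a
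Hermitian operator $A$ on $H^0(X,L^p)$, let $f=\sigma(A)$ be its Berezin symbol
and let $v=\sigma(A^2)-f^2$. If $f$ has mean zero, the Hessian in the direction
$A$ is $\int v-\frac1p\int f^2$. The Cauchy-Schwarz inequality gives
$pv\geq|\partial f|^2$. If $f$ is also orthogonal to the holomorphy potentials,
the Poincaré inequality gives $\int|\partial f|^2\geq\lambda\int f^2$ with
$\lambda>1$. The Hessian is then at least
$\frac{\lambda-1}{\lambda+p}\int\sigma(A^2)$, and this last integral is a
weighted trace of $A^2$.

The ingredients of this argument are known. The formula for the Hessian, and the
use of the Poincaré inequality to show that it is non-negative, are due to
Takahashi \cite{Tak17}. The function $v$ is the squared length of the vector
field induced by $A$ on projective space \cite[Lem.\,18]{Fin10}, and symbols
were used as test functions for the Laplacian by Bourguignon, Li and Yau
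\cite{BLY94}. Takahashi bounds the Hessian below by the component of this vector
field normal to $X$, which is the quantity studied in \cite{PS04}. Our
observation is that the tangential component already suffices, so that no
estimate of the normal component is needed.

The other steps also become shorter. Following Sano and Tipler \cite{ST17}, we
read \eqref{bal} as a self-similarity equation and expand the vector field along
with the metric. This requires neither Toeplitz operators nor an expansion of
the quantized Futaki invariants. Two minimizations over small Euclidean balls
then produce $\xi_p$ and $h^p$, with no gradient flow. Uniqueness starts from
the conjugation argument of Tian and Zhu \cite{TZ02}, as in \cite{Ioo21}, and
ends with the equality case of the convexity statement of \cite{Tak17}, which we
reprove.

Apart from textbook facts on elliptic operators and Lie groups, we quote two
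classical results, stated as Theorems~\ref{poincare} and~\ref{bergman}. No
result of \cite{Ioo21} is used.

\section{Setting}\label{setting}

For $h\in\Met^+(L)$, let $d\mu_h:=d\nu_h/\Vol(d\nu_h)$. Norms and gradients are
taken with respect to the Hermitian metric $(\varphi_{j\bar k})$, so that
$\nabla^{1,0}f=\varphi^{j\bar k}f_{\bar k}\,\partial_j$ and
$|\partial f|^2=\varphi^{j\bar k}f_jf_{\bar k}$ for real $f$.

\subsection{Holomorphy potentials}

The group $\Aut(X)$ acts by pullback on metrics and on sections of $L^p$, and
$d\nu_{\phi^*h}=\phi^*d\nu_h$. On $H^0(X,L^p)$ we have
$\phi_\xi^*=e^{L_\xi}$ and $L_{J\xi}=\sqrt{-1}\,L_\xi$. The \emph{holomorphy
potential} of $\xi\in\Lie\Aut(X)$, with $\xi^{1,0}=Z^j\partial_j$, is the function
$\theta_h(\xi)$ defined by
\[
L_{\xi^{1,0}}\,d\nu_h=-\theta_h(\xi)\,d\nu_h\,,\qquad\text{that is,}\qquad
\theta_h(\xi)=Z^j\varphi_j-\partial_jZ^j\,.
\]
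It is complex linear in $\xi$, and the definition gives
\begin{equation}\label{theta}
\int_X\theta_h(\xi)\,d\mu_h=0\,,\quad
\nabla^{1,0}\theta_h(\xi)=\xi^{1,0}\,,\quad
\frac{d}{dt}\Big|_{t=0}\phi_{t\xi}^*h=-2\,\mathrm{Re}\,\theta_h(\xi)\,h\,.
\end{equation}
In particular, the following are equivalent: $L_{J\xi}\om_h=0$, the function
$\theta_h(\xi)$ is real, and the flow of $J\xi$ preserves $h$. Since $L_\xi$
multiplies $\partial_1\wedge\dots\wedge\partial_n$ by $-\partial_jZ^j$, we also
have for $s\in H^0(X,L^p)$
\begin{equation}\label{kostant}
\xi^{1,0}\,|s|^2_{h^p}=\langle L_\xi s,s\rangle_{h^p}
-p\,\theta_h(\xi)\,|s|^2_{h^p}\,.
\end{equation}

The first result we quote is the weighted Poincaré inequality on Fano manifolds.
It holds for every positive metric, as a consequence of the Bochner formula.

\begin{theorem}[{Futaki \cite[Th.\,2.4.3]{Fut88}}]\label{poincare}
Let $h\in\Met^+(L)$, and let $f\in C^\infty(X,\R)$ satisfy $\int_Xf\,d\mu_h=0$.
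Then
\[
\int_X|\partial f|^2\,d\mu_h\geq\int_Xf^2\,d\mu_h\,,
\]
with equality if and only if $f=\theta_h(\eta)$ for some $\eta\in\Lie\Aut(X)$.
\end{theorem}

Let $\Delta_h$ be the real elliptic operator, self-adjoint in $L^2(d\mu_h)$,
whose quadratic form is $\int_X|\partial f|^2d\mu_h$. Setting
$\kappa_h:=\log\big(\om_h^n/(n!\,d\nu_h)\big)$, it reads
\begin{equation}\label{Delta}
\Delta_hf=-\varphi^{j\bar k}f_{j\bar k}
+\mathrm{Re}\big((\nabla^{1,0}f)\,\kappa_h\big)\,.
\end{equation}
By Theorem~\ref{poincare}, its positive eigenvalues are at least $1$, and the
eigenspace for $1$ consists of the real holomorphy potentials.

\subsection{Kähler-Ricci solitons}\label{KRsec}

We have $\Ric(\om_h)-\om_h=-\frac{\sqrt{-1}}{2\pi}\partial\dbar\kappa_h$ and
$L_{\xi^{1,0}}\om_h=\frac{\sqrt{-1}}{2\pi}\partial\dbar\theta_h(\xi)$. Thus
\eqref{KR} says that $\kappa_h+\theta_h(\xi)$ is a real constant. We fix a
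soliton as in Theorem~\ref{mainth}, and rescale $h_\infty$ so that
\begin{equation}\label{KR2}
\kappa_{h_\infty}+\theta_{h_\infty}(\xi_\infty)=0\,.
\end{equation}
Let $K$ be the identity component of the compact group of automorphisms
preserving $h_\infty$. Choose a maximal torus $T\subset K$ with
$J\xi_\infty\in\Lie T$, and set $\ft:=J\Lie T$, so that $\xi_\infty\in\ft$. A
superscript $T$ denotes $T$-invariant elements. For $h\in\Met^+(L)^T$, the space
\[
P_h:=\R\oplus\theta_h(\ft)\subset C^\infty(X,\R)^T
\]
has dimension $1+\dim T$.

\begin{lem}\label{gap}
The kernel of $\Delta_{h_\infty}-1$ in $C^\infty(X,\R)^T$ is
$\theta_{h_\infty}(\ft)$. Moreover, there are $\lambda>1$ and a
$C^2$-neighbourhood $\UU$ of $h_\infty$ in $\Met^+(L)^T$ such that
\[
\int_X|\partial f|^2\,d\mu_h\geq\lambda\int_Xf^2\,d\mu_h
\]
for all $h\in\UU$ and all $f\in C^\infty(X,\R)^T$ orthogonal to $P_h$ in
$L^2(d\mu_h)$.
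\end{lem}

\begin{proof}
An element of the kernel is a real $T$-invariant potential
$\theta_{h_\infty}(\eta)$. As it is real, $J\eta\in\Lie K$. As it is invariant,
$J\eta$ commutes with $T$. Since $T$ is maximal, $\eta\in\ft$.

Let $0=\lambda_0(h)<\lambda_1(h)\leq\cdots$ be the eigenvalues of $\Delta_h$ on
$C^\infty(X,\R)^T$, and let $r=\dim T$. By Theorem~\ref{poincare}, $P_h$ is
spanned by eigenfunctions for $\lambda_0(h),\dots,\lambda_r(h)$, so the best
constant in the inequality is $\lambda_{r+1}(h)$. We have just seen that
$\lambda_{r+1}(h_\infty)>1$. By the min-max principle, $\lambda_{r+1}(h)$ depends
continuously on $(\om_h,d\mu_h)$ in the $C^0$-topology.
\end{proof}

\subsection{The Bergman kernel}

Let $\rho_p(h):=\sum_j|s_j|^2_{h^p}$, where $\{s_j\}$ is an orthonormal basis
for $L^2(h^p)$, so that $\FS(L^2(h^p))=h^p/\rho_p(h)$. The second result we
quote is the expansion of Catlin and Zelditch \cite{Cat99,Zel98}, in the uniform
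version of Dai, Liu and Ma. The passage from $\om_h^n/n!$ to the volume form
$d\nu_h$ is explained in \cite[\S\,4.1.9]{MM07}.

\begin{theorem}[{\cite{DLM06}, \cite[Th.\,4.1.1]{MM07}}]\label{bergman}
There are functions $b_r(h)$, given locally by smooth expressions in finitely
many derivatives of $\varphi$, with $b_0(h)=e^{\kappa_h}$, such that for all
$k,m\in\N$,
\[
\Big|\,p^{-n}\rho_p(h)-\sum_{r<k}p^{-r}b_r(h)\,\Big|_{C^m}\leq C_{k,m}\,p^{-k}\,.
\]
The constants are uniform on any subset of $\Met^+(L)$ which is bounded in
$C^\infty$ and on which $\om_h$ is bounded below by a fixed Kähler form.
\end{theorem}

In particular, $\dim H^0(X,L^p)=\int_X\rho_p(h)\,d\nu_h=O(p^n)$.

\section{Balanced metrics}\label{balsec}

In this section, $p$ is any integer such that $L^p$ is very ample, and
$V:=H^0(X,L^p)$. No asymptotics are involved.

\subsection{Fubini-Study metrics}

Let $H$ be an inner product on $V$ with orthonormal basis $\{s_j\}$. Define
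$h_H\in\Met^+(L)$ by $h_H^p=\FS(H)$, and write $\om_H$, $d\nu_H$, $d\mu_H$,
$\theta_H$ for the objects attached to $h_H$. The \emph{Berezin symbol} of
$A\in\End(V)$ is
\[
\sigma_H(A):=\sum_j\langle As_j,s_j\rangle_{\FS(H)}\,.
\]
It does not depend on the basis, and $\sigma_H(1)=1$. The map $\sigma_H$ is
injective. Indeed, let $S_j$ be the component of $s_j$ in a local holomorphic
frame. If $\sum A_{kj}S_k(z)\overline{S_j(w)}$ vanishes for $z=w$, then it
vanishes for all $z,w$, and the $S_j$ are linearly independent.

When $A$ is Hermitian for $H$, we set $H_A:=H(e^{-A}\cdot,\cdot)$. Every inner
product on $V$ is of this form for a unique $A$. The basis $\{e^{A/2}s_j\}$ is
orthonormal for $H_A$, and therefore
\begin{equation}\label{FSvar}
\FS(H_A)=\frac{\FS(H)}{\sigma_H(e^A)}\,,\qquad
\FS(H_{L_\eta})=\phi_{\eta/2}^*\FS(H)\,,
\end{equation}
the second identity holding whenever $L_\eta$ is Hermitian for $H$. Summing
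\eqref{kostant} over the basis gives
\begin{equation}\label{symb}
\sigma_H(L_\eta)=p\,\theta_H(\eta)\qquad\text{for all }\eta\in\Lie\Aut(X)\,.
\end{equation}
By \eqref{theta}, it follows that $L_\eta$ is a scalar only if $\eta=0$.

\subsection{Centre of mass}

The \emph{centre of mass} of $H$ is the positive $H$-Hermitian operator $M(H)$
such that
\begin{equation}\label{Mdef}
H(M(H)s,s')=\int_X\langle s,s'\rangle_{\FS(H)}\,d\mu_H
\qquad\text{for all }s,s'\in V\,.
\end{equation}
Thus $\Tr[M(H)A]=\int_X\sigma_H(A)\,d\mu_H$ for all $A\in\End(V)$. By
\eqref{symb} and \eqref{theta}, for \emph{every} $H$, every $\eta\in\Lie\Aut(X)$
and every $c\in\R$, we get
\begin{equation}\label{futaki}
\Tr[M(H)(L_\eta+c)]=c\,.
\end{equation}

\begin{prop}\label{balM}
A metric $h^p$ is anticanonically balanced relative to $\xi$ if and only if
$h^p=\FS(H)$ for an inner product $H$ such that $L_\xi$ is Hermitian for $H$ and
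$M(H)=e^{L_\xi/p+c}$ for some $c\in\R$.
\end{prop}

\begin{proof}
Given such an $H$, the operator $L_{J\xi}$ is skew-Hermitian, so the flow of
$J\xi$ preserves $H$ and $h^p$. By \eqref{Mdef}, $L^2(h^p)$ is a multiple of
$H_{-L_\xi/p}$, and \eqref{bal} follows from \eqref{FSvar}.

Conversely, assume \eqref{bal}. The flow of $J\xi$ preserves $h$, so $L_\xi$ is
Hermitian for $L^2(h^p)$. By \eqref{FSvar}, the Fubini-Study metric of
$L^2(h^p)_{L_\xi/p}$ has the same curvature as $h^p$. Hence $h^p=\FS(H)$ for a
multiple $H$ of this inner product. Then $L^2(h^p)$ is a multiple of
$H(e^{L_\xi/p}\cdot,\cdot)$, which gives the formula for $M(H)$.
\end{proof}

\subsection{Energy functional}

Up to a factor and a term which is affine along the paths $t\mapsto H_{tA}$, the
quantized Ding functional of \cite{BW14} is
\[
\EE(H):=-p\log\Vol(d\nu_H)\,.
\]
For $A$ Hermitian with respect to $H$, let
$Q_H(A):=\frac{d^2}{dt^2}\big|_{t=0}\,\EE(H_{tA})$. The next lemma and its
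corollary are due to Takahashi \cite{Tak17}.

\begin{lem}\label{hess}
Set $f:=\sigma_H(A)$, $\bar f:=\int_Xf\,d\mu_H$ and $v:=\sigma_H(A^2)-f^2$. Then
\begin{gather}
\frac{d}{dt}\,\EE(H_{tA})=\Tr[M(H_{tA})A]\,,\label{first}\\
Q_H(A)=\int_Xv\,d\mu_H-\frac1p\int_X(f-\bar f)^2\,d\mu_H\,,\label{second}
\end{gather}
and $|\partial f|^2\leq p\,v$ at every point, the norm being that of $h_H$.
\end{lem}

\begin{proof}
Choose the basis so that $As_j=a_js_j$, and set $w_j:=|s_j|^2_{\FS(H)}$. By
\eqref{FSvar},
\[
d\nu_{H_{tA}}=\Big(\sum_je^{ta_j}w_j\Big)^{-1/p}d\nu_H\,,\qquad
\sigma_{H_{tA}}(A)=\frac{\sum_ja_je^{ta_j}w_j}{\sum_je^{ta_j}w_j}\,.
\]
Thus $\frac d{dt}\EE(H_{tA})=\int_X\sigma_{H_{tA}}(A)\,d\mu_{H_{tA}}$, which is
\eqref{first}. At $t=0$, the derivative of $\sigma_{H_{tA}}(A)$ is $v$ and that of
$d\mu_{H_{tA}}$ is $-\frac1p(f-\bar f)\,d\mu_H$. This gives \eqref{second}.

Near a point $x$, choose a holomorphic frame of $L^p$ in which the components of
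the $s_j$ satisfy $\sum_j|S_j|^2=1$ and $\sum_j\overline{S_j}\,\partial S_j=0$ at
$x$. For $W\in T_x^{(1,0)}X$, we then have at $x$
\[
Wf=\sum_j(a_j-f)\,\overline{S_j}\;WS_j\,,\quad
v=\sum_j(a_j-f)^2|S_j|^2\,,\quad
p\,|W|^2=\sum_j|WS_j|^2\,,
\]
the last one because $p\,\partial\dbar\varphi=\partial\dbar\log\sum_j|S_j|^2$.
The Cauchy-Schwarz inequality gives $|Wf|^2\leq p\,v\,|W|^2$.
\end{proof}

\begin{cor}\label{convex}
We have $Q_H(A)\geq0$. If $Q_H(A)=0$, then $A=L_\eta+c$ for some
$\eta\in\Lie\Aut(X)$ and $c\in\R$.
\end{cor}

\begin{proof}
By Lemma~\ref{hess} and Theorem~\ref{poincare},
\[
p\,Q_H(A)\geq\int_X\big(|\partial f|^2-(f-\bar f)^2\big)\,d\mu_H\geq0\,.
\]
If $Q_H(A)=0$, then $f-\bar f=p\,\theta_H(\eta)$ for some $\eta$. By \eqref{symb}
and the injectivity of $\sigma_H$, this means that $A=L_\eta+\bar f$.
\end{proof}

We now bring in the torus $T$ of Section~\ref{KRsec}, and set
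\[
\fz:=\{L_\eta+c\ |\ \eta\in\ft,\ c\in\R\}\subset\End(V)\,.
\]
The elements of $\fz$ act as real scalars on the weight spaces of $T$. They are
therefore Hermitian for every $T$-invariant $H$, and commute with every operator
that commutes with $T$. For such an $H$, an $H$-Hermitian $A$ commuting with $T$
and $B=L_\eta+c\in\fz$, formulas \eqref{first} and \eqref{futaki} give
\begin{equation}\label{inv}
\EE(H_{A+B})=\EE(H_A)+c\,.
\end{equation}
The following estimate is the heart of the paper.

\begin{theorem}\label{key}
Let $\lambda>1$ and $\UU$ be as in Lemma~\ref{gap}, and let $H$ be a $T$-invariant
inner product with $h_H\in\UU$. For every $H$-Hermitian operator $A$ commuting
with $T$, there is $B\in\fz$ such that
\[
Q_H(A)\geq\frac{\lambda-1}{\lambda+p}\,\Tr\big[M(H)(A-B)^2\big]\,.
\]
\end{theorem}

\begin{proof}
By \eqref{inv}, subtracting an element of $\fz$ from $A$ does not change
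$Q_H(A)$. By \eqref{symb}, $\sigma_H(\fz)=P_{h_H}$. We may thus assume that the
$T$-invariant function $f=\sigma_H(A)$ is orthogonal to $P_{h_H}$, and prove the
inequality with $B=0$. Set $a:=\int_Xv\,d\mu_H$ and $b:=\int_Xf^2\,d\mu_H$.
Lemmas~\ref{hess} and~\ref{gap} give
\[
Q_H(A)=a-\frac bp\,,\qquad\Tr[M(H)A^2]=a+b\,,\qquad
pa\geq\int_X|\partial f|^2\,d\mu_H\geq\lambda b\,.
\]
Hence
\[
(\lambda+p)\,Q_H(A)-(\lambda-1)\Tr[M(H)A^2]
=\frac{p+1}{p}\,(pa-\lambda b)\geq0\,.\qedhere
\]
\end{proof}

\section{Proof of the main Theorem}\label{proofsec}

From now on $p$ is large, and $C$, $C_m$ denote positive constants independent
of $p$. A sequence is called \emph{negligible} if it is $O(p^{-k})$ for every
$k$. For functions, this is required in every $C^m$-norm. For a Hermitian
operator, we use the norm $\|A\|:=\Tr[A^2]^{1/2}$. As $\dim V=O(p^n)$, the
operator norm would give the same negligible sequences.

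\subsection{Approximately balanced metrics}

For $h\in\Met^+(L)^T$ and $\xi\in\ft$, define $R_p(h,\xi)\in C^\infty(X,\R)^T$ by
\begin{equation}\label{Rdef}
p^n\,\phi_{\xi/2p}^*\FS(L^2(h^p))=e^{-R_p(h,\xi)}\,h^p\,.
\end{equation}
This function measures the failure of \eqref{bal}.

\begin{prop}\label{approx}
There are $\hat h_p\in\Met^+(L)^T$ and $\hat\xi_p\in\ft$ such that
$R_p(\hat h_p,\hat\xi_p)$ is negligible, $\hat\xi_p-\xi_\infty=O(1/p)$, and
$\log(\hat h_p/h_\infty)=O(1/p)$ in every $C^m$-norm.
\end{prop}

\begin{proof}
Integrating the last identity of \eqref{theta}, we get
\[
R_p(h,\xi)=\phi_{\xi/2p}^*\log\big(p^{-n}\rho_p(h)\big)
+\int_0^1\phi_{t\xi/2p}^*\,\theta_h(\xi)\,dt\,.
\]
Theorem~\ref{bergman} and Taylor's formula along the flow of $\xi$ therefore give
an asymptotic expansion in every $C^m$-norm,
\[
R_p(h,\xi)\sim\sum_{r\geq0}p^{-r}R^{(r)}(h,\xi)\,,\qquad
R^{(0)}(h,\xi)=\kappa_h+\theta_h(\xi)\,.
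\]
It is uniform for $h$ as in Theorem~\ref{bergman} and $\xi$ bounded. Its
coefficients are real and $T$-invariant, and are smooth expressions in $\xi$ and
finitely many derivatives of $h$.

By \eqref{KR2}, $R^{(0)}(h_\infty,\xi_\infty)=0$. For $u\in C^\infty(X,\R)^T$, we
have $\xi_\infty^{1,0}u=\frac12\xi_\infty u$, while \eqref{Delta} and \eqref{KR2}
give $\Delta_{h_\infty}u=-\varphi^{j\bar k}u_{j\bar k}-\frac12\xi_\infty u$. Hence
for $\eta\in\ft$,
\begin{align*}
\frac d{dt}\Big|_{t=0}R^{(0)}(e^{-tu}h_\infty,\xi_\infty+t\eta)
&=\varphi^{j\bar k}u_{j\bar k}+u+\xi_\infty^{1,0}u+\theta_{h_\infty}(\eta)\\
&=(1-\Delta_{h_\infty})u+\theta_{h_\infty}(\eta)\,.
\end{align*}
By Lemma~\ref{gap} and the Fredholm alternative, this linear map of $(u,\eta)$ is
onto $C^\infty(X,\R)^T$.

Now substitute the formal series
\[
h(\varepsilon)=\exp\Big(-\sum_{r\geq1}\varepsilon^ru_r\Big)h_\infty\,,\qquad
\xi(\varepsilon)=\xi_\infty+\sum_{r\geq1}\varepsilon^r\eta_r
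\]
into $\sum_r\varepsilon^rR^{(r)}(h,\xi)$. For $r\geq1$, the coefficient of
$\varepsilon^r$ is the sum of
$(1-\Delta_{h_\infty})u_r+\theta_{h_\infty}(\eta_r)$ and of an element of
$C^\infty(X,\R)^T$ depending only on the $(u_j,\eta_j)$ with $j<r$. By
surjectivity, we can choose $u_r\in C^\infty(X,\R)^T$ and $\eta_r\in\ft$
inductively so that all coefficients vanish. By Borel's lemma, these series are
the Taylor series of smooth families $h(\varepsilon)\in\Met^+(L)^T$ and
$\xi(\varepsilon)\in\ft$, defined for small $\varepsilon$. Since the expansion of
$R_p$ is uniform, $\hat h_p:=h(1/p)$ and $\hat\xi_p:=\xi(1/p)$ have the required
properties.
\end{proof}

Our approximate solution is the $T$-invariant inner product
\[
\hH:=p^n\,L^2(\hat h_p^p)\big(e^{-L_{\hat\xi_p}/p}\,\cdot,\cdot\big)\,.
\]
By \eqref{FSvar} and \eqref{Rdef}, we have
$\FS(\hH)=e^{-R_p(\hat h_p,\hat\xi_p)}\,\hat h_p^p$. In particular,
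\begin{equation}\label{close}
\log(h_{\hH}/h_\infty)=O(1/p)\qquad\text{in every $C^m$-norm.}
\end{equation}
Let $\HH$ be the Euclidean space of $\hH$-Hermitian operators commuting with $T$.
It contains $\fz$ and $M(\hH)$.

\begin{lem}\label{estimates}
There is $\hB=L_{\hat\xi_p}/p+\hat c\in\fz$ such that $M(\hH)-e^{\hB}$ is
negligible and $C^{-1}p^{-n}\leq e^{\hB}\leq Cp^{-n}$. Moreover, for all
$A\in\HH$ and $m\in\N$,
\begin{equation}\label{cauchy}
|\sigma_{\hH}(A)|_{C^m}\leq C_m\,p^{n+m}\,\|A\|\,.
\end{equation}
\end{lem}

\begin{proof}
The ratios $\FS(\hH)/\hat h_p^p$ and $d\nu_{\hH}/d\nu_{\hat h_p}$ differ from $1$
by negligible functions. Comparing \eqref{Mdef} with the definition of $\hH$, we
get
\[
(1-\varepsilon_p)\,e^{\hB}\leq M(\hH)\leq(1+\varepsilon_p)\,e^{\hB}\,,\qquad
e^{\hat c}:=p^{-n}/\Vol(d\nu_{\hH})\,,
\]
with $\varepsilon_p$ negligible. Let $s$ be an eigenvector of $L_{\hat\xi_p}/p$.
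Evaluating \eqref{kostant} at a maximum of $|s|^2_{\hat h_p^p}$ shows that its
eigenvalue is a value of $\theta_{\hat h_p}(\hat\xi_p)$, hence is bounded
independently of $p$. This proves the first assertion.

For \eqref{cauchy}, diagonalize $A$ in an orthonormal basis $\{s_j\}$, so that
$\sigma_{\hH}(A)=\sum_ja_j|s_j|^2_{\FS(\hH)}$. In the charts of a fixed finite
atlas, write $|s_j|^2_{\FS(\hH)}=|S_j|^2e^{-p\varphi}\leq1$. By \eqref{close},
the weights $\varphi$ are bounded in every $C^m$-norm. Hence
$|S_j|\leq Ce^{p\varphi(x)/2}$ on the polydisc of radius $1/p$ around any point
$x$. By Cauchy's inequalities, the derivatives of order $k$ of $S_j$ at $x$ are
$O(p^ke^{p\varphi(x)/2})$, while those of $e^{-p\varphi}$ are
$O(p^ke^{-p\varphi(x)})$. So $|s_j|^2_{\FS(\hH)}$ is $O(p^m)$ in $C^m$-norm, and
there are $O(p^n)$ terms in the sum.
\end{proof}

\subsection{Existence and convergence}

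We will apply the following elementary lemma twice.

\begin{lem}\label{ball}
Let $F$ be a smooth function on a finite dimensional Euclidean space, and let
$\alpha,\delta>0$. Assume that $\frac{d^2}{dt^2}F(tx)\geq\alpha|x|^2$ for
$|x|\leq\delta$ and $t\in[0,1]$, and that $|dF(0)|<\alpha\delta/2$. Then $F$ has a
critical point $x$ with $|x|\leq2|dF(0)|/\alpha$.
\end{lem}

\begin{proof}
Let $x$ minimize $F$ on the closed ball of radius $\delta$. Then
\[
0\geq F(x)-F(0)\geq-|dF(0)|\,|x|+\alpha|x|^2/2\,,
\]
so $|x|\leq2|dF(0)|/\alpha<\delta$, and $x$ is an interior point.
\end{proof}

In both applications, $\alpha$ and $\delta$ are constant multiples of fixed
powers of $p$, and $dF(0)$ is negligible. The critical point then exists for
large $p$ and is negligible.

\begin{proof}[Proof of existence and convergence in Theorem~\ref{mainth}]
\emph{Step 1: the vector field.} Consider the function
$F(B):=\Tr[e^{\hB+B}-M(\hH)B]$ on $\fz$. By Lemma~\ref{estimates}, $dF(0)$ is
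negligible, and for $\|B\|\leq1$ and $t\in[0,1]$,
\[
\frac{d^2}{dt^2}F(tB)=\Tr[e^{\hB+tB}B^2]\geq C^{-1}p^{-n}\|B\|^2\,.
\]
Lemma~\ref{ball} gives $B_p=L_{\xi_p}/p+c_p\in\fz$, with $B_p-\hB$ negligible,
such that $e^{B_p}-M(\hH)$ is orthogonal to $\fz$. By \eqref{futaki}, this means
that
\begin{equation}\label{futaki0}
\Tr[e^{B_p}(L_\eta+c)]=c\qquad\text{for all }\eta\in\ft,\ c\in\R\,.
\end{equation}
(For $c=0$, this is the vanishing of the quantized Futaki invariant, by which
$\xi_p$ is defined in \cite{Tak15,Ioo21}.) By \eqref{symb} and \eqref{theta},
\[
(\xi_p-\hat\xi_p)^{1,0}=\nabla^{1,0}\sigma_{\hH}(B_p-\hB)\,,
\]
which is negligible by \eqref{cauchy}. Hence $\xi_p-\xi_\infty=O(1/p)$.

\medskip
\emph{Step 2: a critical point of the energy.} Define a function on $\HH$ by
\[
\Psi(A):=\EE(\hH_A)-\Tr[e^{B_p}A]\,.
\]
By \eqref{inv} and \eqref{futaki0}, it is invariant under translation by $\fz$.
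By \eqref{first}, its gradient at $0$ is $M(\hH)-e^{B_p}$, which is negligible.

Let $A\in\HH$ satisfy $\|A\|\leq p^{-n-3}$. By \eqref{cauchy},
$\sigma_{\hH}(e^A)=1+O(1/p)$ in $C^2$-norm, so $h_{\hH_A}\in\UU$ by \eqref{FSvar}
and \eqref{close}. Also, each of $\hH_A$, $\FS(\hH_A)$ and $d\mu_{\hH_A}$ is
within a factor $2$ of its value at $A=0$. By \eqref{Mdef} and
Lemma~\ref{estimates}, this gives $M(\hH_A)\geq C^{-1}p^{-n}$.

Assume moreover that $A\in\fz^\perp$, so that $\|A-B\|\geq\|A\|$ for all
$B\in\fz$. For $t\in[0,1]$, Theorem~\ref{key} applied to $\hH_{tA}$ yields
\[
\frac{d^2}{dt^2}\Psi(tA)=Q_{\hH_{tA}}(A)\geq C^{-1}p^{-n-1}\|A\|^2\,.
\]
By Lemma~\ref{ball}, the restriction of $\Psi$ to $\fz^\perp$ has a negligible
critical point $A_p$. By translation invariance, $A_p$ is a critical point of
$\Psi$ on all of $\HH$.

\medskip
\emph{Step 3: the balanced metric.} Set $H:=\hH_{A_p}$ and $D:=M(H)-e^{B_p}$. The
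operator $D$ is Hermitian for $H$ and commutes with $T$. So
$H_{tD}=\hH_{A(t)}$ for a smooth path $A(t)$ in $\HH$, with
$e^{-A(t)}=e^{-A_p}e^{-tD}$. Taking determinants on each weight space of $T$,
where $e^{B_p}$ is a scalar, we find
\[
\Tr[e^{B_p}A(t)]=\Tr[e^{B_p}A_p]+t\Tr[e^{B_p}D]\,.
\]
Together with \eqref{first}, this gives
\[
0=\frac d{dt}\Big|_{t=0}\Psi(A(t))=\Tr[M(H)D]-\Tr[e^{B_p}D]=\Tr[D^2]\,.
\]
Thus $M(H)=e^{L_{\xi_p}/p+c_p}$, and by Proposition~\ref{balM} the metric
$h^p:=\FS(H)$ is anticanonically balanced relative to $\xi_p$. Finally,
\eqref{FSvar} gives
\[
\frac1p\,\om_{h^p}=\om_{\hH}
+\frac{\sqrt{-1}}{2\pi p}\,\partial\dbar\log\big(1+\sigma_{\hH}(e^{A_p}-1)\big)\,.
\]
The last term is negligible by \eqref{cauchy}, and \eqref{mainfla} follows from
\eqref{close}.
\end{proof}

\subsection{Uniqueness}

This part does not involve the soliton, and is valid whenever $L^p$ is very
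ample.

\begin{proof}[Proof of uniqueness in Theorem~\ref{mainth}]
Let $h^p$ and $\tilde h^p$ be anticanonically balanced relative to $\xi$ and
$\tilde\xi$. The flows of $J\xi$ and $J\tilde\xi$ preserve Kähler metrics, so
their closures in $\Aut_0(X)$ are compact tori. In a connected Lie group, maximal
compact subgroups are conjugate \cite[Ch.\,XV, Th.\,3.1]{Hoc65}, and hence so are
maximal compact tori. Condition \eqref{bal} is preserved by pullback, so after
pulling back $(\tilde h^p,\tilde\xi)$ by an element of $\Aut_0(X)$, we may assume
that $[\xi,\tilde\xi]=0$.

Using Proposition~\ref{balM}, write $h^p=\FS(H)$ and $\tilde h^p=\FS(\tilde H)$,
with $M(H)=e^B$ and $M(\tilde H)=e^{\tilde B}$, where $B=L_\xi/p+c$ and
$\tilde B=L_{\tilde\xi}/p+\tilde c$. The operators $B$ and $\tilde B$ commute,
and each is Hermitian for some inner product. They are thus simultaneously
diagonalizable, with real eigenvalues $\beta_j$ and $\tilde\beta_j$. By
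\eqref{futaki},
\[
\sum_j(e^{\beta_j}-e^{\tilde\beta_j})(\beta_j-\tilde\beta_j)
=\Tr\big[(M(H)-M(\tilde H))(B-\tilde B)\big]=0\,.
\]
Each term of the sum is non-negative, so $B=\tilde B$, and therefore
$\xi=\tilde\xi$.

Now write $\tilde H=H_A$. By Corollary~\ref{convex}, the function
$t\mapsto\EE(H_{tA})$ is convex. By \eqref{first}, its derivative takes the same
value $\Tr[e^BA]$ at $t=0$ and $t=1$. Hence $Q_H(A)=0$, and
Corollary~\ref{convex} shows that $A-L_\eta$ is a real scalar for some
$\eta\in\Lie\Aut(X)$. By \eqref{FSvar}, we get
$\om_{\tilde h^p}=\phi_{\eta/2}^*\,\om_{h^p}$. Since $B$ is Hermitian for both $H$
and $H_A$, it commutes with $A$. So $L_{[\eta,\xi]}=0$, that is $[\eta,\xi]=0$,
and $\phi:=\phi_{-\eta/2}$ satisfies $\phi^*\tilde\xi=\xi$ and
$\phi^*\om_{\tilde h^p}=\om_{h^p}$.
\end{proof}

\end{document}
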